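\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\N{\mathcal N}
\def\Dc{\mathcal D}
\def\eps{\epsilon}
\def\p{\partial}

\begin{document}
\allowdisplaybreaks[3]

\title{Conservation laws of all orders for a family of wave-breaking
equations generalizing the Camassa-Holm and Novikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local conservation laws of a 4-parameter family of wave-breaking
equations are classified, with no restriction on their order or on their
dependence on $t$, $x$ and time derivatives.
Four equations in the family have infinitely many: the Camassa-Holm,
Degasperis-Procesi and Novikov equations, and a differential consequence of
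the inviscid Burgers equation.
Every other equation has at most four, and an explicit basis is given.
In particular, the equation unifying the Camassa-Holm and Novikov equations
has exactly two for all positive powers $p\neq1,2$, and the $b$-equation has
exactly three for all $b\neq2,3$.
\end{abstract}

\maketitle

\section{Introduction}

Equations of Camassa-Holm type are studied largely through their conserved
integrals, which control solutions up to wave breaking and which signal
integrability. This paper concerns the family
\begin{equation}\label{fam}
u_t-u_{txx}+au^pu_x-bu^{p-1}u_xu_{xx}-cu^pu_{xxx}=0,
\qquad (a,b,c)\neq0,\quad p\neq0,
\end{equation}
introduced by Anco, da Silva and Freire \cite{ASF}. The parameters are
arbitrary real numbers. With $m=u-u_{xx}$ and $k=a-b-c$, the equation reads
\begin{equation}
m_t+cu^pm_x+bu^{p-1}u_xm+ku^pu_x=0 .
\end{equation}
A rescaling of $t$ multiplies $(a,b,c)$ by a constant. We call
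equation \eqref{fam} \emph{exceptional} if, up to this rescaling,
$(p,a,b,c)$ is one of
\begin{equation}
(1,3,2,1),\qquad(1,4,3,1),\qquad(2,4,3,1),\qquad(1,1,3,1).
\end{equation}
The first three are the Camassa-Holm, Degasperis-Procesi and Novikov
equations, which have infinitely many local conservation laws
\cite{CH,FS,DHH1,Nov,HW}. The fourth is $(1-\p_x^2)(u_t+uu_x)=0$, which we
call the Burgers case. It has the multipliers $f(t)e^{\pm x}$ with $f$
arbitrary \cite{ASF}.

The family also contains the $b$-equation ($p=c=1$, $k=0$) and the gCHN
equation
\begin{equation}\label{gCHN}
m_t+u^pm_x+(p+1)u^{p-1}u_xm=0 .
\end{equation}
The classification in \cite{ASF} covers multipliers of order at most one and
multipliers $Q(u,u_x,u_{xx})$. That paper ends by asking whether
\eqref{gCHN} has a Hamiltonian form or integrability properties when
$p\neq1,2$.

The later classifications known to us also restrict the conservation laws.
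Anco and Kara \cite{AK} treat those of low order for the $b$-equation, and
Recio and Anco \cite{RA} treat densities of prescribed form for a wider class
of peakon equations. Degasperis, Holm and Hone \cite{DHH2} list three
conserved integrals of the $b$-equation, without a claim of completeness.
The tests in \cite{MN,Nov} single out the integrable quadratic and cubic
equations by their symmetries, but do not determine the conservation laws of
the others. A complete list is known for the Benjamin-Bona-Mahony equation
($p=1$, $b=c=0$), by work of Olver \cite{Olv79} and of Duzhin and Tsujishita
\cite{DT}.

Here the complete list is obtained for every non-exceptional equation in the
family. The main difficulty is that \eqref{fam} is not an evolution equation
for $u$. A multiplier can have high order in two independent ways: through
time derivatives of $u$ and $u_x$, and through space derivatives of $m$.

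In section~\ref{sec:cl}, we state the classification. In
section~\ref{sec:time}, we bound the order in time derivatives, using formal
series in the manner of the symmetry approach \cite{MSS}. In
section~\ref{sec:low}, we reduce the problem to a single determining equation
and find its solutions of low order. In section~\ref{sec:high}, we find its
solutions of higher order in $m$. Some remarks are made in
section~\ref{sec:rem}, and two degenerate cases are settled in the Appendix.

\section{Conservation laws}\label{sec:cl}

Write $D=D_x$, $v=u_x$, $m_j=D^jm$, and put equation \eqref{fam} in the form
$\Delta=m_t+\N=0$, where
\begin{equation}
\N=gm_x+Fv,\qquad g=cu^p,\qquad F=u^{p-1}(bm+ku).
\end{equation}
We also use
\begin{equation}
\begin{gathered}
\Dc=D_t+gD,\qquad \gamma=(pc-b)u^{p-1},\qquad P=\gamma m_x+DF,\\
\eps=3pc-b,\qquad \delta=b-(p+1)c,\qquad \nu=a-7c+2b/p .
\end{gathered}
\end{equation}
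Coordinates on the solution space are given by $t$, $x$, $m_j$ and
\begin{equation}
\alpha_i=e^{-x}D_t^i(u+v),\qquad\beta_i=e^{x}D_t^i(u-v),\qquad i,j\geq0 .
\end{equation}
The \emph{time order} of a function is the largest $i$ that occurs in it, and
is $0$ if no $i\geq1$ occurs. For $i\geq1$, the functions
$D\alpha_i=-e^{-x}D_t^im$ and $D\beta_i=e^xD_t^im$ have time order less
than $i$.

All functions are smooth on a small neighbourhood in jet space where $u>0$,
$m\neq0$, $m_x\neq0$. Powers and logarithms of $m$ refer to $|m|$.
(For integer $p$, the case $u<0$ follows from $u\to-u$, $t\to(-1)^pt$.)
We pass to generic points without comment. Nothing is lost, because the
multipliers in the final list are analytic and linearly independent.

We write $G\approx0$ if $G$ is a total $x$-derivative on the solution space,
and $G\sim0$ if it is the total $x$-derivative of a function of time order
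$0$. The spatial Euler operators for $u$ and $m$ are $E$ and $E_m$.
The linearization of $G$ with respect to $u$ is $L_G$. The symbols
$\p_t,\p_x$ denote explicit derivatives, with $u$ and its derivatives fixed.

A local conservation law is an identity $D_tT+DX=0$ on the solution space,
taken modulo the trivial ones $T=D\Theta$, $X=-D_t\Theta$. A multiplier is a
function $Q$ such that $Q\Delta$ is a total divergence. Equation \eqref{fam}
has Cauchy-Kovalevskaya form after a linear change of $t,x$, so conservation
laws correspond one-to-one to multipliers restricted to the solution space
\cite{Olv,AK}. The linearization $L=L_\Delta$ is
\begin{equation}
L\varphi=(\Dc+bu^{p-1}v)(1-D^2)\varphi+P\varphi+F\varphi_x .
\end{equation}
Every multiplier is an adjoint-symmetry, that is, a solution of
\begin{equation}\label{adj}
L^*Q=(D^2-1)R+PQ-D(FQ)=0,\qquad R=(\Dc+\gamma v)Q .
\end{equation}
Multipliers and adjoint-symmetries are preserved by $\p_x$ and by the
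reflection $(t,x)\to(-t,-x)$.

\subsection{Classification results}

\begin{thm}\label{main}
If equation \eqref{fam} is not exceptional, its local conservation laws form
a vector space of dimension at most $4$. A basis is given by those densities
below whose conditions hold:
\begin{align*}
T_1&=m && p=1\text{ or }b=pc\\
T_2&=um && b=(p+1)c\\
T_3&=\zeta(x)m,\quad c\zeta'''=a\zeta' && p=1,\ b=3c\neq0\\
T_4&=xm-\tfrac12ctum && p=1,\ a=c,\ b=2c\\
T_5&=m(\delta m-ku) && 2b=pc,\ k\delta\neq0\\
T_6&=(a+2c-b)u^3+3(3c-b)uu_x^2 && p=1,\ b=2c\text{ or }b=3c\\
T_7&=\textstyle\iint u^p\,du\,du && p\neq1,\ b=c=0\\
T_8&=m(4b^2u_{xxxx}+5abu_{xx}+a^2u) && p=1,\ c=-2b\neq0,\ k\neq0\\
T_9&=m^{pc/b} && k=0,\ bc\neq0,\ b\neq pc\\
T_{10}&=m\ln m && k=0,\ p=1,\ b=c\\
T_{11}&=m\ln(m/u) && k=0,\ p=-1,\ b=-c\\
T_{12}&=\ln m && k=0,\ c=0\\
T_{13}&=\rho^{-1}+\rho^{-3}\rho_x^2 && k=0,\ p=1,\ c\neq0\\
T_{14}&=mT_{13}-2ctm && k=0,\ p=1,\ b=0\\
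T_{15}&=x\ln m-btm && k=0,\ p=1,\ c=0\\
T_{16}&=(\ln m)^2+m_x^2/m^2 && k=0,\ p=1,\ c=0 .
\end{align*}
Here $T_3$ stands for two densities, with $\zeta$ taken modulo constants.
In $T_{13}$, $\rho=m^{c/b}$ if $b\neq0$ and $\rho=m_x$ if $b=0$.
\end{thm}

\begin{cor}\label{cor}
(i) Equation \eqref{fam} has infinitely many independent local conservation
laws iff it is exceptional.
(ii) For $p\neq-1,1,2$, the gCHN equation has exactly two, with densities $um$
and $m^{p/(p+1)}$. For $p=-1$ it has only the first.
(iii) For $b\neq2,3$, the $b$-equation has exactly three.
\end{cor}

The densities $T_1$--$T_5$, $T_9$ and $T_{12}$ are essentially those of
\cite{ASF}. The density $T_{10}$, and $T_{13}$ for $b\neq0$, are in
\cite{DHH2}. The densities $T_6$ and $T_7$ are Hamiltonians of the type
familiar from the Camassa-Holm, Degasperis-Procesi, hyperelastic rod
\cite{Dai} and Benjamin-Bona-Mahony equations. We have not seen $T_8$,
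$T_{11}$ or $T_{14}$--$T_{16}$ elsewhere. When $ac>0$, the integral of $T_8$
is the square of a weighted $H^3$ norm:
\begin{equation}
T_8\sim4b^2u_{xxx}^2+(4b^2-5ab)u_{xx}^2+(a^2-5ab)u_x^2+a^2u^2 .
\end{equation}

We check here that $T_8,T_{13},T_{14},T_{16}$ are conserved. The other
densities will come out of section~\ref{sec:low}. For $T_8$ it suffices to
note that
\begin{align*}
(4b^2u_{xxxx}+5abu_{xx}+a^2u)\N=D\Big(&
b^3(4uu_{xxx}^2-4u_xu_{xx}u_{xxx}+\tfrac43u_{xx}^3)+2a^2bu^2u_{xx}\\
&+ab^2(4uu_xu_{xxx}-4u_x^2u_{xx}+3uu_{xx}^2)+\tfrac13a^3u^3\Big).
\end{align*}
For $T_{13}$ we have $\rho_t+(cu\rho)_x=0$, which gives
\begin{equation}
D_tT_{13}+D(cuT_{13}-2cv_x/\rho)=2cm_x/\rho\sim0 .
\end{equation}
When $b=0$, this identity and $\Dc m=0$ give $D_t(mT_{13})\sim2cm$, so
$T_{14}$ is conserved. Finally, when $c=k=0$ and $p=1$, we have
$(\ln m)_t=-bv$, and so $D_tT_{16}\sim-2bm_x\ln m\sim0$.

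From now on, equation \eqref{fam} is assumed to be non-exceptional.

\section{Multipliers containing time derivatives}\label{sec:time}

\subsection{Formal linearization}

Put $P_\pm=\frac12(P\pm F)$, $\mu=(1-D^2)\varphi$, and
\[
\Phi=\begin{pmatrix}e^{-x}(\varphi+\varphi_x)\\e^x(\varphi-\varphi_x)\end{pmatrix},
\qquad
\mathbf e=\begin{pmatrix}e^{-x}\\-e^x\end{pmatrix},
\qquad
\mathbf a=(e^xP_+,\ e^{-x}P_-).
\]
Then $L\varphi=0$ becomes $D\Phi=-\mathbf e\mu$,
$(\Dc+bu^{p-1}v)\mu=-\mathbf a\Phi$. Solving recursively for $\mu$ in powers
of $\p^{-1}$, where $\p=D_t$, we obtain
\begin{equation}\label{DPhi}
D\Phi=\big(A\p^{-1}+(B-D_tA-D(gA))\p^{-2}+\cdots\big)\Phi,
\end{equation}
with
\begin{equation}
A=\mathbf e\mathbf a=\begin{pmatrix}P_+&e^{-2x}P_-\\-e^{2x}P_+&-P_-\end{pmatrix},
\qquad
B=\begin{pmatrix}\gamma v-g&0\\0&\gamma v+g\end{pmatrix}A .
\end{equation}
We use \eqref{DPhi} to define $D$ on formal series
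$\sum_{i\leq j}G_i\p^i\Phi$. This makes $\varphi$ a formal solution of
$L\varphi=0$, so any identity on the solution space can be linearized at
$\varphi$.

Since $\mu$ has order $-1$, the coefficient of $\p^i\Phi$ in $L_G\varphi$ is
$(G_{\alpha_i},G_{\beta_i})$ for $i\geq0$. If $G$ has time order $j\geq1$, and
$\Lambda,\Gamma$ are these coefficients for $i=j,j-1$, then
\begin{equation}\label{LDG}
L_{DG}\varphi=(D\Lambda)\p^j\Phi+(D\Gamma+\Lambda A)\p^{j-1}\Phi+\cdots .
\end{equation}

Integration by parts gives
\begin{gather}
P\sim-\tfrac12\gamma''v^3,\qquad F\sim(a-c)u^p+b(p-1)u^{p-2}v^2,\label{PF}\\
2A_{21}\sim e^{2x}\big(\tfrac12\gamma''v^3+(p-1)(3pc-2b)u^{p-2}v^2+\nu u^p\big).
\label{A21}
\end{gather}
The reflection interchanges $A_{21}$ and $A_{12}$. The right side of
\eqref{A21} vanishes with $p\neq1$ only for the Novikov equation. Hence
\begin{equation}\label{nu}
A_{12}\sim0\quad\text{iff}\quad A_{21}\sim0\quad\text{iff}\quad p=1,\ \nu=0 .
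\end{equation}

\subsection{Total derivatives}

\begin{lem}\label{ker}
(i) If $DG=0$, then $G=G(t)$.
(ii) If $DG$ has time order at most $n$, then so does
$G-f_1(t)\alpha_{n+1}-f_2(t)\beta_{n+1}$ for some $f_1,f_2$.
\end{lem}

\begin{proof}
Let (I$_n$) be statement (i) for time order at most $n$. Let (II$_n$) be the
statement that $\Lambda(t)A=D\Gamma$, with $\Gamma$ of time order at most
$n$, implies $\Lambda=0$. Clearly (I$_0$) holds.

Assume (I$_n$), and take a counterexample to (II$_n$) in which $\Gamma$ has
the least time order $j$. If $j\geq2$, then \eqref{LDG}, applied to an entry
of $\Gamma$, gives a counterexample of lower order. So $j\leq1$, and
\eqref{LDG} shows that $\Gamma$ is affine in $\alpha_1,\beta_1$, whose
coefficients depend only on $t$. Thus each entry of $\Lambda A$ is
equivalent under $\sim$ to a combination of $e^{\pm x}\N$. Apply $E$ and
separate the exponentials. Up to the reflection, this gives $P_+\sim0$ and
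$A_{12}\sim0$. By \eqref{PF} and \eqref{nu}, we get $p=1$, $a=c$, $b=3c$,
which is the Burgers case. Hence (II$_n$) holds.

Next assume (I$_{n-1}$) and (II$_{n-1}$), and let $DG=0$ with $G$ of time
order $n$, say $G_{\alpha_n}\neq0$. Write a level set of $G$ as
$\alpha_n=G_1$. Then $D(\alpha_n-G_1)$ is independent of $\alpha_n$ and
vanishes on the level set, so it vanishes identically. Therefore
$G_2=\p G_1/\p\beta_n$ satisfies $DG_2=0$. Either $G_2$ is independent of
$\beta_n$, and so is a function of $t$, or the same construction applies to
$G_2$ and $\beta_n$. In both cases the kernel of $D$ contains a function
$f_1(t)\alpha_n+f_2(t)\beta_n+G_3$, where $(f_1,f_2)\neq0$ and $G_3$ has lower
time order. By \eqref{LDG}, this contradicts (II$_{n-1}$).

So (I$_n$) and (II$_n$) hold for all $n$. Part (ii) now follows from
\eqref{LDG}.
\end{proof}

The lemma will be used as follows. Suppose $\sum e^{jx}G_j\approx0$, where
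the $j$ are even and the $G_j$ have time order at most $n$ and no explicit
$x$. Apply to this relation a polynomial in $\p_x$ that vanishes at $\pm1$
and at all but one $j$. We find that each term $e^{jx}G_j$ is the total
derivative of a function of time order at most $n$.

\subsection{Bound on the time order}\label{sec:bound}

Let $Q$ be an adjoint-symmetry of time order $N\geq1$. Put $R_1=DR-FQ$ and
$\psi=\frac12(e^x(R_1-R),\,e^{-x}(R_1+R))^T$. Then \eqref{adj} becomes
\begin{equation}\label{adjsys}
D\psi=-\mathbf a^TQ,\qquad(\Dc+\gamma v)Q=-\mathbf e^T\psi .
\end{equation}
Write $L_\psi\varphi=(S_0\p^r+S_1\p^{r-1}+\cdots)\Phi$, where $r=N+1$. The
second equation gives $(Q_{\alpha_N},Q_{\beta_N})=-\mathbf e^TS_0\neq0$.

Now linearize \eqref{adjsys} and eliminate $L_Q\varphi$. The variations of
the coefficients contribute only at orders $\leq0$. The orders $r$, $r-1$
and $r-2$ yield $S_0=(s_{ij}(t))$ and
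\begin{gather}
DS_1=A^TS_0-S_0A,\label{S1}\\
(r-1)S_0D_tA+S_0B+B^TS_0+S_1A-A^TS_1+A^T\dot S_0\approx0\qquad(r\geq3).\label{S2}
\end{gather}
For $r=2$, relation \eqref{S2} acquires the order $0$ part of
$QL_{\mathbf a^T}\varphi$. When $p=1$, this is the diagonal matrix
$\frac12kQ\,\mathrm{diag}(e^{2x},-e^{-2x})$. So for $p=1$ the off-diagonal
entries of \eqref{S2} hold for all $r\geq2$.

The right side of \eqref{S1} is
\begin{equation}\label{S1entries}
\begin{pmatrix}
(s_{21}-s_{12})A_{21}&s_{12}P-s_{11}A_{12}+s_{22}A_{21}\\
-s_{21}P+s_{11}A_{12}-s_{22}A_{21}&(s_{12}-s_{21})A_{12}
\end{pmatrix}.
\end{equation}
Unless $p=1$ and $\nu=0$, it follows from \eqref{PF} and \eqref{nu} that
\begin{equation}\label{sym}
s_{11}=s_{22}=0,\qquad s_{12}=s_{21}\neq0,\qquad\gamma''=0 .
\end{equation}
In every case $S_1$ has time order $0$, and \eqref{S1} fixes it up to a
function of $t$. There are three cases.

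\emph{Case $p\neq1$.} Suppose $r\geq3$. In the $(1,1)$ entry of \eqref{S2},
the only term of positive time order is a non-zero multiple of
$D_tA_{21}\approx E(A_{21})u_t$. Differentiation with respect to $\alpha_1$
and $\beta_1$ gives $e^{\pm x}E(A_{21})\approx0$. These expressions have
degree $p-1$ in $u$, while $\N$ has degree $p+1$. So Lemma~\ref{ker} gives
$e^{\pm x}E(A_{21})\sim0$.

Write the right side of \eqref{A21} as $e^{2x}(wu^{p-2}v^2+\nu u^p)$. The two
conditions become
\[
e^{(2\pm1)x}\big((p-2)wu^{p-3}v^2\pm2wu^{p-2}v+p\nu u^{p-1}\big)\sim0 .
\]
They require $6w=-2w=p(p-1)\nu$. Hence $w=\nu=0$, contrary to \eqref{nu}.
So $N=1$.

\emph{Case $p=1$, $\nu\neq0$.} Here $P=D\Pi$ with $\Pi=cm+ku$. Integration by
parts gives
\begin{gather}
D_tA_{21}\approx-\tfrac16\nu e^{2x}m_t
\sim-\tfrac16\nu e^{2x}\big((a-4c)u^2+\eps v^2\big),\\
2(\gamma v+g+\Pi)A_{21}\sim-\eps(b-2c)e^{2x}(v^2-u^2).\label{quad}
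\end{gather}
If $r\geq3$, the quadratic part of the $(1,1)$ entry of \eqref{S2} is
$s_{12}$ times $(r-1)D_tA_{21}+2(\gamma v+g+\Pi)A_{21}$. Therefore
\[
(r-1)\nu\big((a-4c)u^2+\eps v^2\big)+6\eps(b-2c)(v^2-u^2)=0 .
\]
Adding the coefficients of $u^2$ and $v^2$ gives $k=0$, whence
$\nu=3(b-2c)$. Then $(r+1)\eps\nu=0$, which is the Degasperis-Procesi
equation. So again $N=1$.

\emph{Case $p=1$, $\nu=0$.} Now $\eps(b-2c)\neq0$, since the Burgers and
Camassa-Holm cases are excluded. Also $D_tA_{12}\approx0$. In the $(1,2)$
entry of \eqref{S2}, the quadratic terms containing $e^{-2x}$ are equivalent
to $s_{11}(\gamma v-g-\Pi)A_{12}$. The reflection of \eqref{quad} shows that
$s_{11}=0$, and by symmetry $s_{22}=0$. The remaining possibility is ruled
out in Appendix~\ref{app:nu}.

Together with \eqref{sym}, these cases establish the following result.

\begin{prop}\label{time}
Every adjoint-symmetry has the form $Q=s(t)v_t+Q_0$, where $Q_0$ has time
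order $0$, and $s=0$ unless $\gamma''=0$.
\end{prop}

\section{Multipliers of low order}\label{sec:low}

\subsection{Determining equation}

Let $Q=sv_t+Q_0$ be the restriction of a multiplier $Q+\mathcal L\Delta$,
where $\mathcal L$ is a differential operator. Off the solution space,
$Q\Delta$ differs by a total $x$-derivative from
\[
u_tH+Q_0\N,\qquad H=(1-D^2)Q_0-sD\N .
\]
The full Euler operator maps this expression to
\begin{equation}\label{helm}
(L_H^*-L_H)u_t-\p_tH+E(Q_0\N).
\end{equation}
This must equal the Euler derivative of $-\Delta\mathcal L\Delta$. So it
vanishes on solutions, and its linearization there is
$-L^*(\mathcal L+\mathcal L^*)L$.

The last operator has degree at least $2$ in $D_t$ unless it is zero, whereas
the linearization of \eqref{helm} has degree at most $1$. Hence both are
zero, and $L_H=L_H^*$. Thus $H=E(T)$ for some $T$ of time order $0$, and
\eqref{helm} gives
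\begin{equation}\label{det0}
\p_tT\sim Q_0\N .
\end{equation}
Conversely, these two conditions make $Q$ a multiplier with density $T$.

We first solve $L_H=L_H^*$ when $s=0$. Write
$L_{Q_0}=Q_{0u}+Q_{0v}D+M(1-D^2)$ with $M=\sum Q_{0m_j}D^j$. The operator
$L_H-L_H^*$ is the sum of $(1-D^2)(M-M^*)(1-D^2)$ and terms of order at most
$3$. So $M=M^*$, and then $Q_{0v}=0$ and $DQ_{0u}=0$. This means
\[
Q_0=\kappa(t)u+Z,\qquad Z=E_m(K),
\]
where $Z$ and $K$ depend only on $t,x,m_j$.

When $\gamma''=0$, there is a particular solution with $s=1$, namely
\begin{equation}
Q^*=\Dc v-\tfrac12\gamma v^2+h',\qquad
T^*=h-\tfrac{\eps}{2p}u^pv^2-\tfrac18\gamma'v^4 .
\end{equation}
Here $h''(u)=-(a-c+\eps/p)u^p$, and $h'$ is a multiple of $u^{p+1}$, or of
$\ln u$ if $p=-1$. Indeed, equation \eqref{fam} gives $T^*_u=Q^*-D\Dc u$ and
$T^*_v=DQ^*-\Dc u$, so $E(T^*)=(1-D^2)Q^*$. The same two relations give
\[
D_tT^*+D\big(gT^*+\tfrac12(\Dc u)^2-\tfrac12Q^{*2}\big)
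=g'vT^*+(\tfrac12\gamma v^2-h')T^*_v\sim\Omega=\Omega_3v^3+\Omega_5v^5,
\]
where
\begin{equation}
\Omega_3=-\tfrac{\eps}{2p}(2pc-b)u^{2p-1}+\tfrac12\gamma'h',\qquad
\Omega_5=-\tfrac18\gamma'(g'+2\gamma).
\end{equation}
If $\gamma'\neq0$, then $p=2$, and $\Omega=0$ forces $b=3c$ and $a=4c$, which
is the Novikov equation. Consequently
\begin{equation}\label{Om}
\Omega=0\quad\text{iff}\quad b=c=0,\quad\text{or}\quad p=1,\ b\in\{2c,3c\}.
\end{equation}

Every multiplier therefore has the form $Q=sQ^*+\kappa u+Z$. Since
$u\N\sim\frac p2\delta u^{p-1}v^3$, condition \eqref{det0} becomes the
determining equation
\begin{equation}\label{det}
\dot sT^*+s\Omega+\tfrac12\dot\kappa um-\tfrac p2\kappa\delta u^{p-1}v^3
+\p_tK-Z\N\sim0 .
\end{equation}

Let $n\geq0$ be the order of $Z$ in the $m_j$, which is even, and put
$\sigma=Z_{m_n}$. We have $E(\p_tK-Z\N)=-L^*Z$, so \eqref{det} shows that
$L^*Z$ contains no $m_j$ with $j\geq1$. By \eqref{adj}, $(\Dc+\gamma v)Z$ is
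then independent of $m_n$. This gives
\begin{equation}\label{sigma}
\Dc\sigma=(2b+(n-1)pc)u^{p-1}v\,\sigma .
\end{equation}

\subsection{Solutions with $n=0$}

Here \eqref{sigma} splits into
\[
\sigma_t=c\sigma_x=k\sigma_m=0,\qquad bm\sigma_m=(pc-2b)\sigma .
\]
When $k=0$ and $b\neq0$, $\sigma$ is proportional to $m^{pc/b-2}$, and
$D_tT_9+D(gT_9)=0$. After subtracting a multiple of the multiplier of $T_9$
where it is present, we have
\[
Z=\zeta(t,x)+\sigma_0m+C\ln m+\eta(x)/m .
\]
The coefficient $\sigma_0$ vanishes unless $2b=pc$ and $k\neq0$. It is
constant if $c\neq0$. The constant $C$ vanishes unless $k=0$ and $b=pc$, and
$\eta$ vanishes unless $k=c=0$.

The following relations hold in the respective cases:
\begin{gather*}
\zeta\N\sim-\tfrac12\gamma'\zeta v^3-\tfrac12\eps u^{p-1}\zeta_xv^2
+(a\zeta-c\zeta_{xx})u^pv,\\
m\N\sim\tfrac p2ku^{p-1}v^3,\qquad
\N\ln m\sim\tfrac12g''v^3,\qquad \N/m=bu^{p-1}v .
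\end{gather*}
They turn \eqref{det} into a polynomial in $v$ with coefficients depending on
$t,x,u$. It is a total derivative iff $s\Omega_5=\dot s\gamma'=0$ and
\begin{gather}
2s\Omega_3-p(\kappa\delta+\sigma_0k)u^{p-1}+\gamma'\zeta-Cg''=0,\label{e3}\\
-(\eps/p)\dot su^p+\dot\kappa+\eps\zeta_xu^{p-1}=0,\label{e2}\\
\dot sh'+\dot\kappa u+\zeta_t-\zeta_{txx}+(a\zeta_x-c\zeta_{xxx})u^p
+b\eta'u^{p-1}=0.\label{e1}
\end{gather}
(If $b=c=0$, equation \eqref{e3} is valid also for $\sigma_0=\sigma_0(x)$, and
gives $\sigma_0=0$.)

If $\dot s\neq0$, then $\gamma'=0$, and \eqref{e2}--\eqref{e1} give
$\eps=0$, $a=c$. This is the Burgers case, so $s$ is constant. Equation
\eqref{e3} splits into
\begin{equation}
\kappa\delta+\sigma_0k=0,\qquad\gamma'\zeta=0,\qquad2s\Omega_3=Cg'' .
\end{equation}
The first relation yields $T_2$ and $T_5$. In the last, $\Omega_3$ is a
multiple of $u^{2p-1}$ and $g''$ is a multiple of $u^{p-2}$. If both sides
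vanish, then \eqref{Om} yields $T_6$ and $T_7$, while $Cg''=0$ yields
$T_{10}$. Otherwise $p=-1$, $k=0$, $b=-c$ and $C=cs$. The density
$T^*+cm\ln m$ is then equivalent to $cT_{11}$, modulo $T_1$.

It remains to solve \eqref{e2}--\eqref{e1}. For $p\neq1$, they show that
$\kappa,\zeta,\eta$ are constant, and $\zeta=0$ unless $b=pc$. This yields
$T_1$ and $T_{12}$. For $p=1$ they read
\[
\dot\kappa+\eps\zeta_x=0,\qquad\dot\kappa+a\zeta_x-c\zeta_{xxx}=0,\qquad
\zeta_t-\zeta_{txx}+b\eta'=0 .
\]
If $\eps=0$, then $\eta=0$ and $a\neq c$, so $\zeta_t=0$. This yields $T_1$
and $T_3$. If $\eps\neq0$ and $\zeta_x\neq0$, then $\dot\kappa\neq0$, so
$\delta=0$ and $a=\eps$. This yields $T_4$. If $\eps\neq0$ and $\zeta_x=0$,
then $\zeta_t=-b\eta'$, which yields $T_1$, $T_{12}$ and $T_{15}$. We have
proved the following.

\begin{prop}\label{low}
The multipliers with $n=0$ are spanned by those of $T_1$--$T_7$,
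$T_9$--$T_{12}$ and $T_{15}$, under the conditions in Theorem~\ref{main}.
\end{prop}

\section{Multipliers of higher order in the momentum}\label{sec:high}

Now let $n\geq2$, so that $\sigma\neq0$. Put $M_Z=\sum Z_{m_j}D^j$.

Suppose first that $p$ is not a positive integer. Then $s=0$ or $\gamma=0$,
so \eqref{det} shows that $L^*Z$ has degree at most $3$ in $v$. By
\eqref{adj}, the leading term of $L^*Z$ in $v$ is
$-\sigma(\p_u^{n+2}F)v^{n+3}$ if $(b,k)\neq0$, and is
$-\sigma m_xg^{(n+2)}v^{n+2}$ if $b=k=0$. Neither vanishes, which is a
contradiction.

So $p$ is a positive integer. Then $L^*Z$ is a polynomial in $(u,v)$, with
coefficients depending on $t,x,m_j$. Its degree is at most $p+1$, and at most
$p$ if $k=0$. If $\Omega\neq0$, then $E(\Omega)$ has degree $2p+1$ in
$(u,v)$, and $E(u^{p-1}v^3)$ has degree $p+1$. Using \eqref{Om}, we obtain
\begin{equation}\label{skappa}
s\Omega=0;\qquad s=\kappa\delta=0\quad\text{if }k=0 .
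\end{equation}

\subsection{The case $k\neq0$}

Let $\mathcal K$ be the space of functions $w(x)$ for which $M_Zw$ is
independent of the $m_j$. Call $W(x)$ \emph{admissible} if
$(1-D^2)W\in\mathcal K$.

If $W$ is admissible, then $\N[W]\in\mathcal K$. To see this, differentiate
\eqref{det} $p+1$ times in the direction $W$. The second derivative of $Z$ in
this direction is zero, so $Z\N[W]$ is equivalent to an affine function of
$u$. Hence $(1-D^2)M_Z\N[W]$ is independent of $u$, and the claim follows.

The functions $e^{\pm x}$ are admissible. So is $e^{(p+1)x}$, because
$\N[e^x]=ke^{(p+1)x}$. We show that $e^{jx}$ is admissible for infinitely
many positive integers $j$. Suppose instead that there is a largest one,
$q\geq2$.

If $p\geq2$, each positive power of $\tau$ in $\N[e^x+\tau e^{qx}]$ multiplies
an exponential $e^{jx}$ with $j>q$, and so has coefficient zero. Thus
$\N[e^x+\tau e^{qx}]=ke^{(p+1)x}$. This is impossible, since $\N$ has the
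factor $u^{p-1}$.

If $p=1$, the polarization of $\N$ maps $e^{ix},e^{qx}$ to
\[
(i+q)\pi(i)e^{(i+q)x},\qquad\pi(i)=a-c(i+q)^2+\eps iq .
\]
The polynomial $\pi$ is non-zero and vanishes at $1,2,q$. So $q=2$, and $\pi$
is quadratic with simple roots $1,2$. Since $\pi(-1)\neq0$, we get
$e^x\in\mathcal K$, and so $xe^x$ is admissible. Pairing $xe^x$ with $e^{2x}$
gives $3\pi'(1)e^{3x}\in\mathcal K$, a contradiction.

It follows that the coefficients of $M_Z$ depend only on $t,x$. Put
$d=n+2\geq4$. Among the terms of degree $p+2$ in \eqref{det}, those with the
most derivatives must form a total derivative, with $\sigma$ treated as a
constant.

If $b=c=0$, this says $u^pv\,D^du\sim0$. Expand about $u=1$, and evaluate the
symmetrized symbol of the cubic term at the frequencies $(1,1,-2)$. The
result is a non-zero multiple of $2^d-1$, so this case is impossible.

If $(b,c)\neq0$, then \eqref{sigma} shows that $2b=(3-d)pc\neq0$ and that
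$\sigma$ is constant. The condition is
\begin{equation}\label{top}
(cu^pu_{xxx}+bu^{p-1}u_xu_{xx})D^du\sim0 .
\end{equation}
The same evaluation gives $2^d(pc+b)=7pc-2b$, that is, $2^{d-1}(5-d)=d+4$.
Hence $d=4$. The left side of \eqref{top} is then equivalent to
\[
-cp(p-1)\big(\tfrac23u^{p-2}u_xu_{xx}^3+\tfrac14(p-2)u^{p-3}u_x^3u_{xx}^2\big),
\]
so $p=1$. Thus $c=-2b$, $n=2$, and $\sigma$ is a constant multiple of the
leading coefficient for $T_8$.

\subsection{The case $k=0$}

By \eqref{skappa}, equation \eqref{det} becomes
\begin{equation}\label{det2}
\tfrac12\dot\kappa um+\p_tK+u^pY\sim0,\qquad Y=(b/p)D(mZ)-cm_xZ .
\end{equation}
The function $Y$ has order $n+1$ if $b\neq0$, and order $n$ if $b=0$. Let $U$
be any combination of $e^{\pm x}$. Differentiation in the direction $U$
leaves $m$ fixed and gives
\begin{equation}\label{U}
U^pY\sim0,\qquad\text{and}\qquad U^{p-1}uY\sim0\quad\text{if }p\geq2 .
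\end{equation}
Let $\mathcal U$ be the span of $e^{\pm x}$, with coefficients depending on
$t$. Since $E=(1-D^2)E_m$, the first relation says
\begin{equation}\label{w}
E_m(wY)\in\mathcal U\quad\text{for}\quad w=e^{px},e^{(p-2)x},\dots,e^{-px}.
\end{equation}

For a function $G(t,x,m_j)$, write $G\equiv0$ if $E_m(G)$ is independent of
the $m_j$. If $e^{jx}G\equiv0$ for infinitely many $j$, then $G$ is affine in
the $m_j$, because $E_m(e^{jx}G)=M_G^*e^{jx}$.

Let $X_w$ be the evolutionary derivation with $X_wm=cwm_x+(b/p)w_xm$. It
preserves the relation $\equiv$, and
\[
E_m(X_wK)=-E_m(wY),\qquad[X_w,X_{\tilde w}]=-cX_{w\tilde w_x-w_x\tilde w}.
\]

\emph{Case $c=0$.} Rescale $t$ so that $b=p$. For $w$ as in \eqref{w}, we have
$X_w(mZ)=m\eta_w$ with $\eta_w\in\mathcal U$. The $X_w$ commute, so
$w_x\eta_{\tilde w}=\tilde w_x\eta_w$. Taking $w,\tilde w=e^{\pm px}$, we see
that all $\eta_w$ vanish if $p\geq2$. If $p=1$, then $\eta_w=\eta(t)w_x$. In
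that case we subtract $\eta(t)$ from $Z$, which changes \eqref{det2} only by
a term linear in $m$.

Now $X_wY=0$ and $E_m(wY)=0$. So $e^{(p-1)x}Y=(1-D^2)\Theta$ for some
$\Theta(t,x,m_j)$, and $X_w\Theta\in\mathcal U$. For $p\geq2$, \eqref{U} gives
$m\Theta\equiv0$. For $p=1$ we have $\kappa=0$, and \eqref{det2} gives
$m\Theta+\p_tK\equiv0$. Repeated application of $X_w$ with $w=e^{px}$ yields
$e^{jpx}m\Theta\equiv0$ for all $j\geq1$.

Hence $m\Theta=C_0+\mathcal Cm$, where the function $C_0$ and the
differential operator $\mathcal C$ depend only on $t,x$. The condition
\[
X_w\Theta=\big([\mathcal C,w_x]m-C_0w_x\big)/m\in\mathcal U
\]
gives $C_0=0$ and $\mathcal C=C_1D+C_2$, with $C_1e^{\pm px}\in\mathcal U$.
Since $Y$ depends on $m$, we have $C_1\neq0$, and so $p=1$ and $C_1=C_1(t)$.
Thus $n=2$ and $\sigma=-C_1/m^2$. By \eqref{sigma}, $C_1$ is constant. This is
the leading coefficient for a multiple of $T_{16}$.

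\emph{Case $c\neq0$, $p\geq3$.} The functions $w(x)$ with $wY\equiv0$ form a
Lie algebra. It contains $e^{px}$ and $e^{(p-2)x}$, and so contains infinitely
many exponentials. Hence $Y=Y_0+\mathcal Ym$ is affine. By \eqref{U},
$Y_0=0$ and both operators $e^{\pm(p-1)x}\mathcal Y(1-D^2)$ are skew-adjoint.
Comparing their two leading coefficients gives $\mathcal Y=0$, a
contradiction.

\emph{Case $c\neq0$, $p\leq2$.} Rescale $t$ so that $c=1$, and put
$\lambda=b/p$. Here $\delta\neq0$, so $\kappa=0$. The Lie algebra just
considered contains
$\mathfrak g=\langle1,e^{px},e^{-px}\rangle\cong\mathfrak{sl}_2$. In
particular, the multiplier $\p_xZ=E_m(Y)$ is independent of the $m_j$, so it
is constant by Proposition~\ref{low}. Then \eqref{w} shows that $E_m(wY)=0$
for all $w\in\mathfrak g$ if $p=2$, and that
$E_m(e^{\pm x}Y)=\eta_\pm(t)e^{\pm x}$ if $p=1$.

In the case $p=1$, it follows that
$Y=\eta_1(t)m_x+\eta_2(t)m+(1-D^2)\Theta$ for some $\Theta(t,x,m_j)$.
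Applying $E$ to \eqref{det2} shows that $\eta_2m$ is $(1-D^2)$ of a function of
$t,x,m_j$, so $\eta_2=0$. We remove $\eta_1$ by subtracting from $Z$ the term
$\eta_1/(b-1)$, or $\eta_1\ln m$ if $b=1$. This does not affect $\sigma$, and
it adds to \eqref{det2} only a term $G$ with $X_wG\equiv0$ for
$w\in\mathfrak g$.

In both cases we now have $E_m(wY)=0$ for all $w\in\mathfrak g$. This has two
consequences. First, $Y=(D^3-p^2D)W$ for some $W(t,x,m_j)$, which is unique
modulo $\mathfrak g$. Second, $X_wZ=wDZ+(1-\lambda)w_xZ$. So when $m$
transforms under $\mathfrak g$ as a density of weight $\lambda$, the functions
$Z$ and $Y$ transform with weights $1-\lambda$ and $2$. The operator
$D^3-p^2D$ intertwines the weights $-1$ and $2$. As
$H^1(\mathfrak g,\mathfrak g)=0$, we can choose $W$ to transform with weight
$-1$.

Introduce $\chi=e^{px}$, $\tilde m=\chi^{-\lambda}m$ and $\tilde W=\chi W$.
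Primes will now denote total $\chi$-derivatives. The algebra $\mathfrak g$ is
spanned by $\p_\chi,\chi\p_\chi,\chi^2\p_\chi$, and $Y$ is a constant multiple
of $\chi^2\tilde W'''$. The function $\tilde W$ has no explicit dependence on
$\chi$, and it has weight $-1$ if $\tilde m^{(j)}$ is given weight
$\lambda+j$.

For $p=1$, we have $uY\sim-mW_x$ and
$mW_x\,dx=(\chi^{b-1}\tilde m\tilde W'-\chi^{b-2}\tilde m\tilde W)\,d\chi$. We
apply to \eqref{det2} the derivation $X_w$ corresponding to $\p_\chi$, and
integrate by parts. For $p=2$, we use \eqref{U} with $U=e^{-x}$, together with
$e^{-x}Y=-(1-D^2)(e^{-3x}D(e^{2x}W))$. The result is
\begin{equation}\label{Xi}
\chi^\ell\,\Xi\,d\chi\equiv0,\qquad
\begin{cases}
\ell=\lambda-2,\quad\Xi=\lambda\tilde m\tilde W'+\tilde m'\tilde W&(p=1),\\
\ell=\lambda-\frac32,\quad\Xi=\tilde m\tilde W'&(p=2).
\end{cases}
\end{equation}
This relation can be differentiated with respect to the explicit $\chi$ any
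number of times.

Suppose $\ell$ is not a non-negative integer. Then \eqref{Xi} holds with
infinitely many exponents, so $\Xi$ is affine. It has weight $\lambda$, and
therefore $\Xi=C_0(t)+C_1(t)\tilde m$ with $\lambda C_0=0$. For $p=2$, this
gives $\tilde W'=C_1+C_0/\tilde m$. So $C_0=0$ and $Y=0$, a contradiction.
For $p=1$ and $b\neq0$, it gives $b(\tilde m^{1/b}\tilde W)'=C_1\tilde m^{1/b}$,
so $C_1=0$. For $p=1$ we thus obtain
\begin{equation}\label{W}
W=C(t)m^{-1/b}\quad(b\neq0),\qquad W=(C_0(t)+C_1(t)m)/m_x\quad(b=0).
\end{equation}
Suppose $\ell$ is a non-negative integer. The values $\ell=0$, and $\ell=1$
with $p=1$, give the three integrable equations. For the other values,
Appendix~\ref{app:int} shows that $p=1$ and that \eqref{W} holds again.

From \eqref{W}, either $n=2$ and $\sigma$ is a constant multiple of
$Cm^{-2-1/b}$, or $n=4$ and $\sigma$ is a constant multiple of
$(C_0+C_1m)/m_x^3$. By \eqref{sigma}, $C,C_0,C_1$ are constant. These are the
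leading coefficients for $T_{13}$ and $T_{14}$.

The results of this section can be summarized as follows.

\begin{prop}\label{high}
If $n\geq2$, then $p=1$, and $n$ can be lowered by subtracting a combination
of the multipliers of $T_8,T_{13},T_{14},T_{16}$.
\end{prop}

Propositions~\ref{time}, \ref{low} and \ref{high} show that the listed
densities span all conservation laws. Their multipliers are linearly
independent, and inspection of the conditions shows that at most four occur
together. This proves Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Concluding remarks}\label{sec:rem}

For $p\neq1,2$, the gCHN equation has no hierarchy of local conservation
laws. In this sense the integrability question in \cite{ASF} has a negative
answer. There is also no local counterpart of the second Hamiltonians of the
Camassa-Holm and Novikov equations, which are used together with the $H^1$
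norm in the standard proofs of peakon stability.

Several questions are not addressed here. Theorem~\ref{main} does not exclude
nonlocal conservation laws, nor a Hamiltonian form of \eqref{gCHN} with a
nonlocal operator. It also gives no basis for the four exceptional equations.

\appendix
\section{}

\subsection{The case $p=1$, $\nu=0$}\label{app:nu}

Here $a=c+2\eps$ with $\eps\neq0,c$. Suppose $Q$ is an adjoint-symmetry of time
order $N\geq1$, and put $r=N+1$. By section~\ref{sec:bound},
\[
Q=s_{21}D_t^N(u+v)-s_{12}D_t^N(u-v)+\text{terms of lower time order}.
\]
After a reflection, we can assume $s_{21}\neq0$.

Let $\mathcal P$ be the ring of polynomials in
$x,e^{\pm x},\alpha_i,\beta_i,m_j$ with coefficients depending on $t$. Give
$\alpha_i,\beta_i$ weight $i+1$ and $m_j$ weight $1$. Then $D$ preserves
weight.

If $DG\in\mathcal P$, then $G\in\mathcal P$. This is standard for time order
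$0$. If $G$ has time order $i\geq1$, then derivatives with respect to
$\alpha_i,\beta_i$ commute with $D$ on $G$. Lemma~\ref{ker}(i) shows that $G$
is polynomial in these two variables. Its leading coefficients lie in
$\mathcal P$ by induction on $i$, and we subtract the leading terms and
repeat.

The linearization of \eqref{adjsys} determines $DS_j$ for $j\leq N$ in terms
of $S_0,\dots,S_{j-1}$. By induction, $S_j$ has entries in $\mathcal P$ of
weight at most $j$. Hence $Q=Q^{\rm pol}+Z(t,x,m_j)$, where
$Q^{\rm pol}\in\mathcal P$ has weight at most $r$ and vanishes when all
$\alpha_i,\beta_i$ do.

Let $\hat Q$ be the part of $Q^{\rm pol}$ of weight $r$, with $t$ frozen in
its coefficients. The adjoint-symmetry $\p_xQ$ has lower time order, so the
same bound shows that $\p_x\hat Q=0$. Now $L^*\hat Q$ is the part of weight
$r+1$ in $L^*Q^{\rm pol}=-L^*Z$. It therefore has time order $0$ and is at
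most quadratic in $(u,v)$, so each of its terms has at least $r-1$ factors
$m_j$.

Evaluate $\hat Q$ on a formal solution $u=\sum_{j\geq1}U_j(t)e^{jx}$. The
function $U_1$ is arbitrary, and
\begin{equation}
(l^2-1)\dot U_l=\tfrac l2\sum_{i+j=l}\big(c(1-l^2)+\eps(2+ij)\big)U_iU_j .
\end{equation}
Thus $U_2,U_3,\dots$ and the derivatives of $U_1$ are independent variables.
On this solution $m=O(e^{2x})$, and so $L^*\hat Q=O(e^{2rx})$. Writing
$\hat Q=\sum Q_je^{jx}$, we get
\begin{equation}\label{Ql}
(l^2-1)\dot Q_l=\sum_{i+j=l}j\big(c(1-j^2)+\eps(2-il)\big)U_iQ_j,\qquad l<2r .
\end{equation}
Each $Q_l$ is a polynomial in the $U_j$ and the derivatives of $U_1$. In each
of its monomials the indices add up to $l$, and the number of factors plus
the number of derivatives is $r$. We normalize $Q_1=U_1^{(N)}$.

For $l=2$, \eqref{Ql} gives $Q_2=0$. For $l=3$, it gives
$\dot Q_3=-\frac\eps2U_2U_1^{(N)}$. Since $\dot U_2=(\eps-c)U_1^2$, the product
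$U_1^2U_1^{(N-1)}$ must be the derivative of a differential polynomial in
$U_1$. This forces $N=2$, and then
\[
Q_3=-\tfrac\eps2\big(U_2\dot U_1+\tfrac13(c-\eps)U_1^3\big).
\]

For $l=4$, we have $\dot U_3=\frac32(\eps-2c)U_1U_2$ and
\[
15\dot Q_4=-(24c+6\eps)U_1Q_3-10\eps U_3\ddot U_1,\qquad
Q_4=y_1\dot U_1U_3+y_2U_1^2U_2 .
\]
The coefficients of $U_3\ddot U_1$ and $U_1^4$ give $15y_1=-10\eps$ and
$15y_2=-\eps(4c+\eps)$. The coefficient of $U_1\dot U_1U_2$ then gives
$c=2\eps$.

Rescale $t$ so that $\eps=1$ and $c=2$. Then
$\dot U_4=-\frac{20}3U_1U_3-\frac{16}5U_2^2$, and $l=5$ gives
\begin{align*}
24\dot Q_5&=-132U_1Q_4-72U_2Q_3-18U_4\ddot U_1\\
&=88U_1\dot U_1U_3+36\dot U_1U_2^2+\tfrac{456}5U_1^3U_2-18U_4\ddot U_1 .
\end{align*}
Put $24Q_5=z_1\dot U_1U_4+z_2U_1^2U_3+z_3U_1U_2^2$. The coefficients of
$U_4\ddot U_1$, $U_1\dot U_1U_3$ and $\dot U_1U_2^2$ give $z_1=-18$, $z_2=-16$
and $z_3=-\frac{108}5$. The coefficient of $U_1^3U_2$ on the left is then
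$-\frac92z_2-2z_3=\frac{576}5\neq\frac{456}5$. So no such $Q$ exists.

\subsection{Integer values of $\ell$}\label{app:int}

In the remaining cases of \eqref{Xi}, the number $\omega=\lambda-1$ belongs to
$\{3,4,\dots\}$ if $p=1$, and to $\{\frac32,\frac52,\dots\}$ if $p=2$. In
particular, $2/\omega$ is not an integer. We treat $t$ as a parameter.

The argument below amounts to looking for common conservation laws of the
Liouville equations $\phi_{y\tau}=e^{-\phi}$ and $\phi_{y\tau}=e^{\omega\phi}$.
It parallels the classification of Klein-Gordon equations by Zhiber and
Shabat \cite{ZS}; see also \cite{FG}.

Put $\Gamma=\tilde W'$. Differentiating \eqref{Xi} $\ell$ times gives
$\tilde m\Gamma\,d\chi\equiv0$. Since there is no explicit $\chi$, the form
$\tilde m(\Gamma-C)\,d\chi$ is exact for some constant $C$.

Make the reciprocal transformation $|\tilde m|=e^{\lambda\phi}$,
$dy=e^\phi d\chi$, and put $z=\phi_y$. As $\Gamma$ has weight $0$, it is a
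function of $z$ and its $y$-derivatives. Exactness and homogeneity give
\begin{equation}\label{G}
\Gamma-C=G_y+\omega zG,
\end{equation}
where $G$ is another such function.

Next vary the function $\chi(y)$ by $\theta$. Then $\tilde m$ varies, at fixed
$\chi$, by $-(\theta\tilde m'+\lambda\theta'\tilde m)$, and $z$ varies, at
fixed $y$, by $\delta z=-\theta''\chi_y$. The variation of $\int K\,dx$ is a
non-zero constant multiple of
\[
\int\theta\,\tilde W'''d\chi=\int\Gamma\theta''d\chi=-\int\Gamma\,\delta z\,dy .
\]
By symmetry of the second variation, the linearization of $\Gamma$ with
respect to $z$ is self-adjoint.

Introduce $\xi$ by $\xi_y=e^{\omega\phi}$, and let $X$ be the evolutionary
derivation with $X\xi=\frac12\omega\xi^2$. Then $X\phi=\xi$ and
$Xz=e^{\omega\phi}$. The Euler derivative of the exact expression
$e^{\omega\phi}(\Gamma-C)$ with respect to $\phi$ vanishes. By
self-adjointness, this says $D_yX\Gamma=\omega D_y(e^{\omega\phi}G)$. Both
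$X\Gamma$ and $XG$ are $e^{\omega\phi}$ times functions of $z$ and its
derivatives. Hence $X\Gamma=\omega e^{\omega\phi}G$. Comparison with \eqref{G}
gives $D_y(e^{\omega\phi}XG)=0$, and so $XG=0$.

The form $\Gamma\,d\chi=e^{-\phi}\Gamma\,dy$ is also exact. By \eqref{G}, so is
$\Psi\,dy$, where
\[
\Psi=e^{-\phi}\big((1+\omega)G_y+C\big).
\]
We have $X(\xi^j\Psi)=(\frac12j\omega-1)\xi^{j+1}\Psi$, and the factor never
vanishes. Therefore $f(\xi)\Psi\,dy$ is exact for every polynomial $f$.

If $\Psi$ had order $i\geq2$ in $\xi$, the Euler derivative of $f(\xi)\Psi$
would contain $f^{(i)}$ with the non-zero coefficient
$(-\xi_y)^i\,\p\Psi/\p(D_y^i\xi)$. So $\Psi$ depends only on $\phi$. It
follows that $G$ is constant and $C=0$. Then $\Gamma=\omega Gz$, and $W$ is a
multiple of $m^{-1/\lambda}$.

For $p=1$, this is \eqref{W}. For $p=2$, integration by parts turns
\eqref{Xi} into $G\,\chi^{\ell-1}|\tilde m|^{1-1/\lambda}d\chi\equiv0$, since
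$\ell\geq1$. Thus $G=0$ and $Y=0$, a contradiction.

\end{document}
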